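# A direct proof of the characterization of unimodular module categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yadav characterized unimodularity of an exact module category by a Frobenius property of the induction functor to the Drinfeld center. We give a direct proof, based on computing one double right adjoint. It needs no Morita invariance of the center, no Hopf monads or Hopf modules, and no earlier characterization of unimodular tensor categories. It also removes the indecomposability hypothesis.

## 1. The theorem

Let $\mathcal C$ be a finite tensor category over an algebraically closed field $k$. Let $\mathcal M$ be an exact left $\mathcal C$-module category, with relative Serre functor $S$ and right exact Nakayama functor $N$. Let $\mathcal D=\operatorname{Rex}_{\mathcal C}(\mathcal M)$ be the finite multitensor category of module endofunctors, with unit $\mathbf 1=\mathrm{id}_{\mathcal M}$. The composite $SN$ is an object of $\mathcal D$.

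The strong monoidal functor
$$\Psi:\mathcal Z(\mathcal C)\to\mathcal D,\qquad (X,\sigma)\mapsto X\triangleright-,$$
has a lax monoidal right adjoint $R$. Thus $A=R(\mathbf 1)$ is an algebra in $\mathcal Z(\mathcal C)$.

**Theorem.** *The following are equivalent.*

- (a) *$SN\cong\mathrm{id}_{\mathcal M}$ as $\mathcal C$-module functors.*
- (b) *The multitensor category $\mathcal D$ is unimodular.*
- (c) *The algebra $A$ is Frobenius.*
- (d) *The lax monoidal structure of $R$ extends to a Frobenius monoidal structure.*
- (e) *$A\cong A^*$ as objects of $\mathcal Z(\mathcal C)$.*

Conditions (a) and (b) are Yadav's two definitions of a *unimodular module category*. His main theorem [Y1, Theorem A, stated in full in §3.2] is the equivalence of (a)–(c), together with (d) when $\mathcal M$ is indecomposable. We treat this theorem only, not the applications in [Y1].

### Earlier proofs

The proof in [Y1] has three parts.

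1. The equivalence (a)⇔(b) is quoted from Fuchs–Galindo–Jaklitsch–Schweigert [FGJS]. Shimizu [S4] gave another proof using monads.
2. For (b)⇔(c), one reduces to indecomposable $\mathcal M$ and applies Schauenburg's equivalence of centers [Sc]. One then invokes Shimizu's theorem [S1], which is the case $\mathcal M=\mathcal C$. Its proof uses the central Hopf monad and modules over the canonical algebra in $\mathcal C\boxtimes\mathcal C^{\rm rev}$.
3. The equivalence (c)⇔(d) is quoted from [Y2] and rests on Balan's theory of Hopf adjunctions [B]. It requires $R$ to be faithful, which fails for decomposable $\mathcal M$.

Jaklitsch and Yadav [JY] later placed the result in a theory of $\otimes$-Frobenius functors, built on [S2] and [FLP]. The recent work of Shimizu and Yadav [SY] deduces its Frobenius criterion from [Y1].

### What is new

We prove directly, from Yoneda's lemma, the formula
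$$\operatorname{Hom}_{\mathcal Z(\mathcal C)}(RG,\mathbf 1)\cong\operatorname{Hom}_{\mathcal D}(G,SN).\tag{$\star$}$$
This replaces all of part 2. Given $(\star)$, the implication (e)⇒(a) is a dimension count. The implication (a)⇒(d) is the classical construction of a coproduct from a nondegenerate form, and replaces part 3. We also prove (a)⇔(b), so none of the results in parts 1–3 is assumed.

The argument never decomposes $\mathcal M$. It therefore gives (d) and (e) for every exact module category. For $\mathcal M=\mathcal C$, condition (e) appears in [S1].

## 2. Conventions

All functors are linear. We take monoidal and module categories to be strict, and the duality functors $(-)^*$ and ${}^*(-)$ to be mutually inverse. Evaluation is written $\mathrm{ev}_X:X^*\otimes X\to\mathbf 1$. The dual of a vector space $V$ is $V^\vee$. The right adjoint of a functor $F$ is $F^r$.

### Standard facts

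**(F1)** A functor between finite abelian categories has a right adjoint if and only if it is right exact. The category $\operatorname{Rex}(B\text{-mod})$ of right exact endofunctors is the category of finite-dimensional $B$-bimodules. A natural isomorphism between right exact functors, given on projectives, extends uniquely to all objects.

**(F2)** A natural transformation $\alpha:F\to G$ has a *conjugate* $\alpha^r:G^r\to F^r$. Conjugation respects vertical and horizontal composition, reversing both [ML, IV.7–8]. Hence $(FG)^{rr}=F^{rr}G^{rr}$, and $(-)^{rr}$ preserves commutative diagrams.

**(F3)** Over a rigid monoidal category, an adjoint of a module or bimodule functor is canonically such a functor, and the unit and counit respect this structure [DSS, Corollary 2.13]. The constraints of the adjoint are the conjugates of the given constraints.

**(F4)** Module functors out of an exact module category are exact. The unit of a multitensor category is a sum of pairwise non-isomorphic simple objects [EGNO, §§7.6, 4.3]. The functors $S$ and $N$ of an exact module category are equivalences, as is the Nakayama functor of a finite multitensor category [FSS].

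### The relative Serre functor

For $M\in\mathcal M$, put $a_M=-\triangleright M:\mathcal C\to\mathcal M$. Then $M\mapsto a_M$ is an equivalence $\mathcal M\simeq\operatorname{Rex}_{\mathcal C}(\mathcal C,\mathcal M)$. The internal Hom $a_M^r=[M,-]$ is exact, so $a_M^{rr}$ exists and is a module functor. Define $S$ by
$$a_M^{rr}=a_{SM}.$$
Put $t_X=-\otimes X$, so that $t_X^r=t_{X^*}$. The double conjugate of the equality $a_{X\triangleright M}=a_Mt_X$ is an isomorphism $a_{S(X\triangleright M)}\cong a_{SM}t_{X^{**}}$. Its value at $\mathbf 1$ is the constraint
$$\mathfrak s_{X,M}:S(X\triangleright M)\to X^{**}\triangleright SM.$$

These are the usual $S$ and $\mathfrak s$ of [FSS, Definition 4.22, Lemma 4.23]. Indeed,
$$\operatorname{Hom}(Y,[L,SM])\cong\operatorname{Hom}([M,Y\triangleright L],\mathbf 1)\cong\operatorname{Hom}(Y\otimes[M,L],\mathbf 1),$$
so $[L,SM]\cong[M,L]^*$. The first conjugate of $a_{X\triangleright M}=a_Mt_X$ is the standard isomorphism $[X\triangleright M,L]\cong[M,L]\otimes X^*$, and $\mathfrak s$ is obtained by dualizing it.

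### The Nakayama functor

The Nakayama functor of $B\text{-mod}$ is $N=B^\vee\otimes_B-$. It is the right exact functor determined by
$$\operatorname{Hom}(L,NP)\cong\operatorname{Hom}(P,L)^\vee\qquad(P\text{ projective}).\tag{1}$$
The category $\mathcal D$ is *unimodular* if $N_{\mathcal D}(\mathbf 1)\cong\mathbf 1$. Equivalently, its distinguished invertible object $N_{\mathcal D}^{-1}(\mathbf 1)$ is trivial.

Suppose that $F^{rr}$ exists and is right exact. Then $F^r$ is exact, so $F$ preserves projectives, and
$$\operatorname{Hom}(L,NFP)\cong\operatorname{Hom}(FP,L)^\vee\cong\operatorname{Hom}(P,F^rL)^\vee\cong\operatorname{Hom}(F^rL,NP)\cong\operatorname{Hom}(L,F^{rr}NP).\tag{2}$$
This defines the isomorphism $n_F:NF\to F^{rr}N$ of [FSS, Theorem 3.18]. By construction it is natural in $F$ and satisfies $n_{FG}=(F^{rr}n_G)\circ(n_FG)$.

For $l_X=X\triangleright-$ we have $l_X^r=l_{{}^*X}$. So $n_{l_X}$ is a constraint
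$$\mathfrak n_{X,M}:N(X\triangleright M)\to{}^{**}X\triangleright NM.$$
Composing $\mathfrak s$ and $\mathfrak n$ makes $SN$ and $NS$ module functors. The constraint of $SN$ is
$$\mathfrak d_{X,M}=\mathfrak s_{{}^{**}X,NM}\circ S(\mathfrak n_{X,M}).$$

## 3. The key formula

**Proposition 1.** *There is an isomorphism $(\star)$, natural in $G\in\mathcal D$.*

*Proof.* Let $\mathcal E=\operatorname{Rex}(\mathcal M)$, a $\mathcal C$-bimodule category by composition with the functors $l_X$. The action
$$\rho:\mathcal C\to\mathcal E,\qquad X\mapsto l_X,$$
is a right exact bimodule functor. We shall compute $\rho^{rr}$. The exactness of $\rho^r$ and the description of $R$ in Steps 1 and 2 are due to Shimizu [S3, §3].

**Step 1: $\rho^r$ is exact.** Write $\mathcal M=B\text{-mod}$. Let $Q\in\mathcal C$ be projective, and write $l_Q=T\otimes_B-$. Since $l_Q$ is exact, $T$ is projective as a right module. A projective bimodule resolution of $T$ therefore splits as a complex of right modules. Applying $-\otimes_BM$ to it gives a projective resolution of $T\otimes_BM$. Hence
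$$\operatorname{Ext}^1_{B\text{-}B}(T,\operatorname{Hom}_k(M,L))\cong\operatorname{Ext}^1_B(Q\triangleright M,L)=0,$$
because $Q\triangleright M$ is projective.

As $k$ is algebraically closed, every simple bimodule has the form $\operatorname{Hom}_k(M,L)$. So $T$ is a projective bimodule. Thus $\operatorname{Hom}(Q,\rho^r-)\cong\operatorname{Hom}(l_Q,-)$ is exact for every projective $Q$, which means that $\rho^r$ is exact. Consequently $q=\rho^{rr}$ exists.

**Step 2: pass to centers.** The center of a bimodule category consists of objects $b$ with multiplicative natural isomorphisms $b\triangleleft X\cong X\triangleright b$. Bimodule functors and their transformations induce functors and transformations on centers. By definition, the center of $\mathcal E$ is $\mathcal D$, and $\rho$ induces $\Psi$.

By (F3), the adjunctions $\rho\dashv\rho^r\dashv q$ therefore induce adjunctions $\Psi\dashv R\dashv R^r$. So
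$$\operatorname{Hom}(RG,\mathbf 1)\cong\operatorname{Hom}_{\mathcal D}(G,K),$$
where $K=q(\mathbf 1)$ has the module constraint
$$Kl_X\cong q(X)\cong l_XK\tag{3}$$
given by the right and left constraints of $q$. It remains to show that $K\cong SN$ in $\mathcal D$.

**Step 3: compute $q$.** Let $e_M:\mathcal E\to\mathcal M$ be evaluation at $M$. By Yoneda's lemma, $e_M$ has the right adjoint
$$\Phi_M(L)=\operatorname{Hom}(-,M)^\vee\otimes_kL,$$
and for projective $P$ the functor $e_P$ has the left adjoint
$$\Gamma_P(L)=\operatorname{Hom}(P,-)\otimes_kL.$$
Formula (1) says that $\Phi_{NP}\cong\Gamma_P$. This is an isomorphism of left module functors, since both sides carry the obvious constraint $X\triangleright(V\otimes_kL)\cong V\otimes_k(X\triangleright L)$. Hence
$$e_{NP}^{rr}=e_P.$$
Taking double right adjoints in the equality $e_{NP}\,\rho=a_{NP}$ gives an isomorphism of left module functors
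$$\theta_P:e_P\,q\xrightarrow{\ \sim\ }a_{SNP},$$
natural in $P$. Its value at $\mathbf 1$ is an isomorphism $\vartheta_P:K(P)\to SN(P)$.

**Step 4: $\vartheta$ respects the module constraints.** Write $t_X$ also for the right action $F\mapsto Fl_X$ on $\mathcal E$. Then
$$t_X^r=t_{X^*},\qquad t_X\rho=\rho t_X,\qquad e_{X\triangleright M}=e_Mt_X.$$
Fix $X$ and a projective $P$. The object $X\triangleright P$ is again projective. Put $Y={}^{**}X$, and let
$$\beta:e_{N(X\triangleright P)}\to e_{Y\triangleright NP}=e_{NP}\,t_Y$$
be induced by $\mathfrak n_{X,P}$. Its conjugate $\beta^r:t_{{}^*X}\Phi_{NP}\to\Phi_{N(X\triangleright P)}$ is induced by
$$\operatorname{Hom}({}^*X\triangleright-,NP)^\vee\cong\operatorname{Hom}(-,Y\triangleright NP)^\vee\cong\operatorname{Hom}(-,N(X\triangleright P))^\vee.$$
By the definition (2) of $\mathfrak n$, formula (1) turns this into the adjunction isomorphism
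$$\operatorname{Hom}(P,{}^*X\triangleright-)\cong\operatorname{Hom}(X\triangleright P,-).$$
That is the canonical isomorphism $t_{{}^*X}\Gamma_P\cong\Gamma_{X\triangleright P}$ between the two left adjoints of $e_Pt_X=e_{X\triangleright P}$. Therefore $\beta^{rr}$ is the identity.

Now compute the double conjugate of
$$\beta\rho:a_{N(X\triangleright P)}\to e_{NP}\,t_Y\rho=e_{NP}\,\rho\,t_Y=a_{NP}\,t_Y$$
in two ways.

- Using $a_M^{rr}=a_{SM}$, it is induced by $\mathfrak d_{X,P}$, by the definition of $\mathfrak s$.
- Using the factorization through $\rho$, it is $\beta^{rr}q=\mathrm{id}$ followed by the double conjugate of $t_Y\rho=\rho t_Y$. By (F3), the latter is the right constraint of $q$.

By (F2), $\theta$ identifies the two answers. Evaluating at $\mathbf 1$ gives a commutative square
$$\begin{array}{ccc}
K(X\triangleright P)&\longrightarrow&q(X)(P)\\[2pt]
{\scriptstyle\vartheta_{X\triangleright P}}\big\downarrow&&\big\downarrow{\scriptstyle\theta_P(X)}\\[2pt]
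SN(X\triangleright P)&\xrightarrow{\ \mathfrak d_{X,P}\ }&X\triangleright SN(P).
\end{array}$$
The top arrow is the first isomorphism of (3). Since $\theta_P$ is a left module transformation, the right arrow is the second isomorphism of (3) followed by $X\triangleright\vartheta_P$. So $\vartheta$ intertwines (3) and $\mathfrak d$ on projectives. By (F1), it extends to an isomorphism $K\cong SN$ of module functors. ∎

## 4. The Nakayama functor of $\mathcal D$

The next formula is due to [FGJS], and is needed only for condition (b). We derive it from (2), by the double-adjoint method of [FSS, FGJS].

**Proposition 2.** *$N_{\mathcal D}(\mathbf 1)\cong NS$ in $\mathcal D$.*

*Proof.* For a module functor $F$, let $F^\sharp$ denote precomposition with $F$ on the categories $\operatorname{Rex}_{\mathcal C}(-,\mathcal M)$. Precomposition turns $F\dashv G$ into $G^\sharp\dashv F^\sharp$ and preserves conjugate pairs. Hence
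$$((F^{rr})^\sharp)^{rr}=F^\sharp,\qquad((\alpha^{rr})^\sharp)^{rr}=\alpha^\sharp.\tag{4}$$

Identify $\operatorname{Rex}_{\mathcal C}(\mathcal C,\mathcal M)$ with $\mathcal M$. Then $t_X^\sharp$ becomes $l_X$, and $a_M^\sharp$ becomes the right exact functor $v_M:\mathcal D\to\mathcal M$, $G\mapsto G(M)$. By (4), $v_{SM}^{rr}=v_M$. Put $\omega=N_{\mathcal D}(\mathbf 1)$. The component of $n_{v_{SM}}$ at $\mathbf 1$ is an isomorphism
$$\varphi_M:NS(M)\to\omega(M),$$
natural in $M$.

To compare constraints, let $\alpha$ be the equality $a_{X\triangleright M}=a_Mt_X$. The component of $\alpha^\sharp:v_{X\triangleright M}\to l_Xv_M$ at $G$ is the module constraint of $G$. The component of
$$\gamma=(\alpha^{rr})^\sharp:v_{S(X\triangleright M)}\to l_{X^{**}}v_{SM}$$
at $\mathbf 1$ is $\mathfrak s_{X,M}$. By (4), $\gamma^{rr}=\alpha^\sharp$. Naturality of $n$ with respect to $\gamma$, together with the rule for $n_{FG}$, now gives
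$$(X\triangleright\varphi_M)\circ\mathfrak n_{X^{**},SM}\circ N(\mathfrak s_{X,M})=\alpha^\sharp_\omega\circ\varphi_{X\triangleright M}.$$
Thus $\varphi$ is an isomorphism of module functors. ∎

## 5. From a form to a Frobenius structure

The following is the many-object version of the familiar fact that an algebra with a nondegenerate form is Frobenius (see [FS]). Related statements appear in [B, FLP, JY].

**Lemma 3.** *Let $\Psi:\mathcal Z\to\mathcal D$ be a strong monoidal functor between rigid monoidal categories, with right adjoint $R$. Suppose that $\operatorname{Hom}(RG,\mathbf 1)\cong\operatorname{Hom}(G,\mathbf 1)$ naturally in $G$. Then the lax monoidal structure $(\mu,u)$ of $R$ extends to a Frobenius monoidal structure.*

*Proof.* By Yoneda's lemma, the given bijection is $f\mapsto\lambda\circ Rf$ for some $\lambda:R\mathbf 1\to\mathbf 1$. Define contractions
$$c_{F,G}=R(\mathrm{ev}_F\otimes1)\,\mu:\ R(F^*)\otimes R(F\otimes G)\to RG,$$
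$$c'_{F,G}=R(1\otimes\mathrm{ev}_{{}^*G})\,\mu:\ R(F\otimes G)\otimes R({}^*G)\to RF,$$
and pairings $b_F=\lambda c_{F,\mathbf 1}$ and $b'_G=\lambda c'_{\mathbf 1,G}=b_{{}^*G}$. Associativity and naturality of $\mu$ give
$$c'_{G,H}(c_{F,G\otimes H}\otimes1)=c_{F,G}(1\otimes c'_{F\otimes G,H}),\tag{5}$$
$$\mu_{G,H}(c_{F,G}\otimes1)=c_{F,G\otimes H}(1\otimes\mu_{F\otimes G,H}).\tag{6}$$

*The pairings are perfect.* Let $\eta$ be the unit of $\Psi\dashv R$. The map $\mu(\eta_Y\otimes1):Y\otimes RF\to R(\Psi Y\otimes F)$ is the $\mathcal Z$-module constraint of $R$, so it is invertible by (F3). Hence
$$\operatorname{Hom}(Y,R(F^*))\cong\operatorname{Hom}(\Psi Y\otimes F,\mathbf 1)\cong\operatorname{Hom}(R(\Psi Y\otimes F),\mathbf 1)\cong\operatorname{Hom}(Y\otimes RF,\mathbf 1).$$
By naturality of $\mu$, this composite is $f\mapsto b_F(f\otimes1)$. So $b_F$ exhibits $R(F^*)$ as a left dual of $RF$.

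Consequently, maps $f:V\to RF\otimes W$ correspond bijectively to their *left transposes* $(b_F\otimes1)(1\otimes f)$. Likewise, maps $f:V\to W\otimes RG$ correspond bijectively to their *right transposes* $(1\otimes b'_G)(f\otimes1)$.

*The coproduct.* Let
$$\Delta_{F,G}:R(F\otimes G)\to RF\otimes RG$$
be the map with left transpose $c_{F,G}$. Its right transpose is then $c'_{F,G}$. Indeed, after left transposition this claim reads
$$b'_G(c_{F,G}\otimes1)=b_F(1\otimes c'_{F,G}),$$
which is (5) with middle object $\mathbf 1$, followed by $\lambda$. The construction is therefore left–right symmetric. We check the axioms.

- **Naturality.** The map $\Delta_{F,G}$ is natural in $G$ because $c_{F,G}$ is, and natural in $F$ because $c'_{F,G}$ is.
- **Counit.** Since $b_{\mathbf 1}(u\otimes1)=\lambda$, we have $(\lambda\otimes1)\Delta_{\mathbf 1,G}=c_{\mathbf 1,G}(u\otimes1)=\mathrm{id}$. The other counit law is symmetric.
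- **Coassociativity.** Transpose $(1\otimes\Delta_{G,H})\Delta_{F,G\otimes H}$ and $(\Delta_{F,G}\otimes1)\Delta_{F\otimes G,H}$ on both the left and the right. The results are the two sides of (5).
- **Frobenius relations.** The left transposes of $(1\otimes\mu_{G,H})(\Delta_{F,G}\otimes1)$ and $\Delta_{F,G\otimes H}\,\mu_{F\otimes G,H}$ are the two sides of (6). The other relation is symmetric. ∎

## 6. Proof of the theorem

**(a)⇔(b).** Let $\mathcal M'$ be $\mathcal M$ with its action twisted by ${}^{**}(-)$. Then $N:\mathcal M\to\mathcal M'$ and $S:\mathcal M'\to\mathcal M$ are module equivalences. So $SN\cong\mathrm{id}$ if and only if $NS\cong\mathrm{id}$, as module functors. Now apply Proposition 2.

**(a)⇒(d).** If $SN\cong\mathbf 1$, then $(\star)$ is the hypothesis of Lemma 3.

**(d)⇒(c).** With all arguments equal to $\mathbf 1$, the axioms of a Frobenius monoidal functor say that $R(\mathbf 1)$ is a Frobenius algebra.

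**(c)⇒(e).** A Frobenius algebra $(A,\mu,u,\Delta,\lambda)$ is self-dual, with evaluation $\lambda\mu$ and coevaluation $\Delta u$.

**(e)⇒(a).** The unit of $\mathcal D$ is a sum of $m$ pairwise non-isomorphic simple objects, for some $m$. The same holds for $SN=SN\otimes\mathbf 1$, because $SN\otimes-$ is an autoequivalence of $\mathcal D$. By $(\star)$ and (e),
$$\operatorname{Hom}_{\mathcal D}(\mathbf 1,SN)\cong\operatorname{Hom}(A,\mathbf 1)\cong\operatorname{Hom}(\mathbf 1,A^*)\cong\operatorname{Hom}(\mathbf 1,A)\cong\operatorname{End}_{\mathcal D}(\mathbf 1)\cong k^m.$$
The dimension of the left side is the number of simple summands common to $\mathbf 1$ and $SN$. So they have all $m$ summands in common, and $SN\cong\mathbf 1$. ∎
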